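\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,mathrsfs,enumitem,hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\mixf}{\mathrm{mix}_{\mathrm f}}
\newcommand{\mixg}{\mathrm{mix}_{\mathrm g}}
\DeclareMathOperator{\dive}{div}

\newtheoremstyle{thm}{}{}{\itshape}{\parindent}{\bfseries}{.}{ }
  {\thmnumber{#2.~}\thmname{#1}}
\newtheoremstyle{par}{}{}{\normalfont}{\parindent}{\bfseries}{.}{ }
  {\thmnumber{#2.~}\thmname{#1}\thmnote{#3}}
\theoremstyle{thm}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{par}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{parag}[subsection]{}

\begin{document}

\title[Exponential time-periodic mixing]
{Exponential time-periodic mixing by incompressible flows: a short proof}
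\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{mixing, continuity equation, negative Sobolev norms,
incompressible flows, toral automorphisms.}
\subjclass[2020]{35Q35, 76F25, 37A25}

\begin{abstract}
Alberti, Crippa and Mazzucato proved that a smooth, divergence-free,
uniformly Lipschitz velocity field in two dimensions can mix a smooth
passive scalar at an exponential rate, in both the functional and the
geometric sense. We give a short, self-contained proof of this theorem,
on the torus and with compact supports in the plane. Our velocity field
is periodic in time, so all its Sobolev norms stay bounded. Over one
period it acts on an invariant open set as a hyperbolic toral automorphism
modulo $z\mapsto-z$, and the decay follows from one integration by parts.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the speed at which an incompressible flow can mix a
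passive scalar. When the gradient of the velocity is bounded in $L^p$
uniformly in time, for some $p>1$, the length scale of the scalar cannot
decrease faster than exponentially \cite{CDL,IKX,Seis}. Alberti, Crippa and
Mazzucato \cite{ACM} showed that this rate is attained, even for $p=\infty$
and with smooth, compactly supported data. Their example is a cascade of
moves performed on finer and finer tilings. We show that a single move,
repeated at a fixed scale, is enough.

\begin{parag}[The continuity equation]
The domain is the plane $\R^2$ or the torus $\T^2:=\R^2/\Z^2$. Our examples
are supported in a fixed compact subset of $\Q:=(-1/2,1/2)^2$, so they can
be read on either domain. If $u$ is a smooth divergence-free velocity field
with flow $\Phi_t$, the solution of
\begin{equation}\label{e:cont}
\partial_t\rho+\dive(u\rho)=0\,,\qquad \rho(0,\cdot)=\bar\rho\,,
\end{equation}
is $\rho(t,\cdot)=\bar\rho\circ\Phi_t^{-1}$. Since $\Phi_t$ preserves area,
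the integral and the $L^p$ norms of $\rho(t,\cdot)$ do not depend on $t$.
\end{parag}

\begin{parag}[Functional and geometric mixing scales]
Let $\rho\not\equiv0$ be a bounded function with zero integral. Its
\emph{functional mixing scale} \cite{LTD} is
$\mixf(\rho):=\|\rho\|_{\dot H^{-1}}$, whose square is
\[
\int_{\R^2}|\xi|^{-2}|\hat\rho(\xi)|^2\,d\xi\quad\text{on $\R^2$,}
\qquad
\sum_{k\in\Z^2\setminus\{0\}}|k|^{-2}|\hat\rho(k)|^2\quad\text{on $\T^2$.}
\]
For a fixed $\kappa\in(0,1)$, its \emph{geometric mixing scale}
$\mixg(\rho)$ \cite{Bressan,YZ} is the infimum of the radii $\varepsilon$
such that
\begin{equation}\label{e:geo}
\Big|\int_{B_\varepsilon(x)}\rho\,\Big|
\le\kappa\,\|\rho\|_\infty\,|B_\varepsilon(x)|
\quad\text{for every $x$.}
\end{equation}
\end{parag}

\begin{parag}[Main result]
Set $\mu:=3+2\sqrt2$. We prove the following form of the main theorem
of \cite{ACM}.
\end{parag}

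\begin{theorem}\label{t:main}
There exist a smooth divergence-free velocity field $u$, $1$-periodic in
time, and a smooth, bounded, nontrivial solution $\rho$ of \eqref{e:cont}
with zero integral, both supported in a fixed compact subset of $\Q$, such
that
\[
\mixf\big(\rho(t,\cdot)\big)\le C\mu^{-t/2}\,,\qquad
\mixg\big(\rho(t,\cdot)\big)\le C\kappa^{-2/3}\mu^{-t/3}
\]
for all $t\ge0$ and $\kappa\in(0,1)$, both on $\R^2$ and on $\T^2$.
\end{theorem}

\begin{remark}\label{r:main}\quad
\begin{enumerate}[label=(\roman*),leftmargin=0pt,itemindent=30pt,itemsep=2pt]
\item By periodicity and compactness, $u$ is bounded together with all its
derivatives. In particular it is Lipschitz uniformly in time.
Thus Theorem~\ref{t:main} contains the whole statement of
\cite[\S1.3]{ACM}, for both scales and both domains.

\item The scheme of \cite{ACM} has by-products for velocities bounded in
$W^{s,p}$ with $s\ne1$ (Remark~1.4 and Theorem~6.7 there). For $s>1$ it
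gives polynomial decay, which Theorem~\ref{t:main} improves to exponential
decay. This answers question (e) of \cite[\S1.8]{ACM} with compact
supports; on the torus the answer was known from \cite{BCZG}.

\item For $s<1$ the by-product is perfect mixing in finite time. It is not
part of the main theorem, but for completeness we prove it independently in
Section~\ref{s:below}. In that example our solution is only bounded, while
the one in \cite{ACM} is smooth before the mixing time.
\end{enumerate}
\end{remark}

\begin{parag}[Past literature]
We group the two-dimensional examples by the regularity of the velocity.
\begin{enumerate}[label=(\alph*),leftmargin=0pt,itemindent=30pt,itemsep=2pt]
\item \emph{Sobolev fields.} Yao and Zlato\v s \cite{YZ} and Elgindi and
Zlato\v s \cite{EZ} mix general data exponentially, with fields that are
not uniformly Lipschitz.

\item \emph{Lipschitz fields on the torus.} Alternating piecewise linear
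shears give time-periodic examples \cite{MSW,ELM}. They are not smooth, and
the proofs analyze hyperbolic maps with singularities.

\item \emph{Smooth fields on the torus.} After the work \cite{BBPS} on
stochastic fluid models, randomized sine shears were shown to mix
exponentially \cite{BCZG,Cooperman}. This gives the main theorem of
\cite{ACM} on $\T^2$, and for all smooth data, but not with compact supports
in the plane. The proofs go through positivity of a Lyapunov exponent and
Harris' theorem for the two-point motion.

\item \emph{Smooth, compactly supported fields.} The proof in \cite{ACM}
evolves two curves under constraints on length and area, thickens them, and
patches rescaled copies across the tiles. Cellular schemes of this kind
cannot mix exponentially under an $H^2$ bound \cite{CS}.
\end{enumerate}
The proof below needs no tiling, no randomness and no ergodic theory. Beyond
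calculus, it uses Plancherel's identity and two textbook properties of the
Weierstrass function $\wp$.
\end{parag}

\begin{parag}[Time-periodic construction]
A hyperbolic matrix $A$ mixes the torus, because it contracts a constant
direction. It is not the time-one map of a flow on $\T^2$. However, the
quotient of $\T^2$ by $z\mapsto-z$ is a sphere, and once we open holes at
its four singular points it fits in the plane. There are three steps.
\begin{enumerate}[label=Step~\Roman*.,leftmargin=50pt,itemsep=2pt]
\item Decay analysis (Section~\ref{s:decay}): if the time-one map of $u$
reproduces $A$ through a map $\Pi$ with integrable gradient, both scales
decay exponentially.
\item Geometric tool (Section~\ref{s:flow}): an explicit velocity field
realizes, on a large disk, any given compactly supported area-preserving
diffeomorphism $F$ of $\R^2$.
\item Example (Section~\ref{s:example}): we construct $F$ and $\Pi$.
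\end{enumerate}
\end{parag}

\begin{parag}[Further remarks and sources]
The map of Step~III is not new. Passing from a toral automorphism with four
fixed points to a disk is due to Katok \cite{Katok}, who slowed the dynamics
down near those points. Przytycki \cite{Prz} replaced the points by
islands. The area-preserving blow-up that we use is that of Berger and
Turaev \cite{BT}, who studied metric entropy; we include a complete
construction. To straighten an area form we use Knothe's triangular map
\cite{Knothe}. Step~II is a form of the familiar device of displacing the
support of a diffeomorphism.

Stirring by pseudo-Anosov maps was proposed by Boyland, Aref and Stremler
\cite{BAS}. Closest in spirit is the recent work of Jiang and Zhang
\cite{JZ}, who perform surgery on an Anosov suspension flow and carry its
exponential mixing to $\T^3$ through a singular conjugacy. Our contribution
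is the observation that the blown-up map proves the theorem of \cite{ACM}
almost at once.

Our field mixes all smooth data with zero integral supported in a certain
open set (Remark~\ref{r:all}). Unlike the fields in (b) and (c) above, it is
not a universal mixer, since the holes are invariant under its time-one map.
\end{parag}

\section{Preliminaries}

Diffeomorphisms are smooth and orientation-preserving. We write
$v^\perp:=(-v_2,v_1)$ and $\nabla^\perp:=(-\partial_2,\partial_1)$, and
$B_R$ is the open disk of radius $R$ centered at the origin.

\begin{parag}[The automorphism]
Let
\[
A:=\begin{pmatrix}5&2\\2&1\end{pmatrix},\qquad
P:=\{z\in\T^2:\ z=-z\}\,.
\]
The matrix $A$ is symmetric, with eigenvalues $\mu$ and $1/\mu$. We fix a
unit vector $e$ with $Ae=e/\mu$. The set $P$ consists of the four points
with coordinates in $\{0,1/2\}$. The matrix $A$ acts on $\T^2$ as an
area-preserving diffeomorphism. It fixes each point of $P$, because it is
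congruent to the identity modulo~$2$.
\end{parag}

Both mixing scales are controlled by the quantity
\[
\omega(\rho):=\sup\Big\{\Big|\int_{\R^2}\rho\,\phi\,\Big|\ :\
\phi\colon\R^2\to\R\text{ is $1$-Lipschitz}\Big\}\,.
\]

\begin{lemma}\label{l:scales}
Let $\rho\not\equiv0$ be bounded, with zero integral and compact support in
$\Q$. Then, on $\R^2$ and on $\T^2$, with an absolute constant $C$,
\[
\mixf(\rho)^2\le C\,\|\rho\|_2\,\omega(\rho)\,,\qquad
\mixg(\rho)^3\le\frac{C\,\omega(\rho)}{\kappa^2\|\rho\|_\infty}\,.
\]
\end{lemma}

\begin{proof}
Write $\omega:=\omega(\rho)$. Functions on $\T^2$ are regarded as periodic
functions on $\R^2$ when used as test functions. Testing with
$\cos(2\pi\xi\cdot x+a)$ for all $a\in\R$ gives
$|\hat\rho(\xi)|\le2\pi|\xi|\,\omega$. Splitting the frequencies at
$|\xi|=N$ and using Plancherel's identity, we get on both domains
\[
\mixf(\rho)^2\le C\omega^2N^2+N^{-2}\|\rho\|_2^2\,.
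\]
The choice $N^2=\|\rho\|_2/\omega$ yields the first inequality.

For the second, let $\varepsilon^3:=8\omega/(\pi\kappa^2\|\rho\|_\infty)$.
On the torus we may assume $\varepsilon\le1/2$, since $\mixg(\rho)\le1$
there. Given $x$, take $\phi$ with values in $[0,1]$ and Lipschitz constant
$4/(\kappa\varepsilon)$, equal to $1$ on $B_{(1-\kappa/4)\varepsilon}(x)$
and to $0$ outside $B_\varepsilon(x)$. The annulus between these disks has
area at most $\kappa\pi\varepsilon^2/2$. Hence
\[
\Big|\int_{B_\varepsilon(x)}\rho\,\Big|
\le\frac\kappa2\,\pi\varepsilon^2\|\rho\|_\infty
+\frac{4\omega}{\kappa\varepsilon}
=\kappa\,\pi\varepsilon^2\|\rho\|_\infty\,,
\]
which is \eqref{e:geo}.
\end{proof}

\section{Decay analysis in a time-periodic construction}\label{s:decay}

We first derive the decay from an assumption, which is verified in
Section~\ref{s:example}.

\begin{parag}[Assumption: planar model of $\boldsymbol A$]\label{ass}
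There exist a smooth divergence-free field $u$ on $\R^2$, $1$-periodic in
time and supported in a fixed disk, and a smooth bounded map
$\Pi\colon\T^2\setminus P\to\R^2$ such that:
\begin{enumerate}[label=(\roman*),leftmargin=30pt,itemsep=2pt]
\item\label{a1} $\det\nabla\Pi=1$, and $\Pi(z)=\Pi(z')$ if and only if
$z'=\pm z$;
\item\label{a2} $\nabla\Pi$ is integrable on $\T^2$;
\item\label{a3} the flow of $u$ satisfies $\Phi_1\circ\Pi=\Pi\circ A$.
\end{enumerate}
We denote by $\Omega$ the image of $\Pi$, which is a bounded open set.
\end{parag}

\begin{proposition}\label{p:decay}
Under Assumption~\ref{ass}, there is a nonzero
$\bar\rho\in C^\infty_c(\Omega)$ with zero integral such that the solution
of \eqref{e:cont} satisfies $\omega(\rho(t,\cdot))\le C\mu^{-t}$ for all
$t\ge0$.
\end{proposition}

\begin{proof}
Choose an odd function $f\in C_c^\infty(\T^2\setminus P)$ whose directional
derivative $\partial_ef$ is not identically zero, for instance a small bump
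minus its reflection. Then $\partial_ef$ is even. By \ref{a1} there is a
nonzero $\bar\rho\in C_c^\infty(\Omega)$ with
\[
\bar\rho\circ\Pi=\partial_ef\,.
\]

Let $\phi$ be smooth with $|\nabla\phi|\le1$. Write $t=n+\tau$ with $n$ an
integer and $0\le\tau<1$, and set $v:=\phi\circ\Phi_\tau\circ\Pi$. By
periodicity and \ref{a3} we have $\phi\circ\Phi_t\circ\Pi=v\circ A^n$.
Since $\Pi$ is two-to-one with unit Jacobian and $A^ne=\mu^{-n}e$,
\begin{equation}\label{e:parts}
\begin{split}
\int_{\R^2}\rho(t,\cdot)\,\phi=\int_\Omega\bar\rho\;(\phi\circ\Phi_t)
&=\frac12\int_{\T^2}\partial_ef\;(v\circ A^n)\\
&=-\frac{\mu^{-n}}2\int_{\T^2}f\;\big((\partial_ev)\circ A^n\big)\,.
\end{split}
\end{equation}
The integration by parts is legitimate because $v\circ A^n$ is smooth away
from $P$ and $f$ vanishes near $P$. Taking $\phi=1$ shows that $\rho$ has
zero integral. Since $A$ preserves area, \eqref{e:parts} also gives
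\[
\Big|\int_{\R^2}\rho(t,\cdot)\,\phi\,\Big|
\le\frac{\mu^{-n}}2\,\|f\|_\infty\,\|\nabla\Pi\|_{L^1}
\sup_{0\le\tau\le1}\|\nabla\Phi_\tau\|_\infty\le C\mu^{-t}\,,
\]
by \ref{a2}. This extends to every $1$-Lipschitz $\phi$ by mollification.
\end{proof}

\begin{remark}\label{r:all}
Although we do not need it, the same bound holds for \emph{every}
$\bar\rho\in C^\infty_c(\Omega)$ with zero integral. For
$k\in\Z^2\setminus\{0\}$, the integer
$k^\perp\cdot Ak=\pm(\mu-\mu^{-1})(k\cdot e)(k\cdot e^\perp)$ is nonzero
because $\mu$ is irrational. Hence $|k\cdot e|\ge c/|k|$, and Fourier series
give a smooth solution $f$ of $\partial_ef=\bar\rho\circ\Pi$ on $\T^2$.
Formula \eqref{e:parts} remains valid, since $f$ and $v$ are bounded and so
the boundary terms on small circles around $P$ tend to zero.
\end{remark}

\section{Geometric construction of the velocity field}\label{s:flow}

To apply a diffeomorphism $F$ to the fluid, we place a translated copy of
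$F$ far away, where it does nothing, and slide it into position.

\begin{lemma}\label{l:flow}
Let $F$ be an area-preserving diffeomorphism of $\R^2$ that is the identity
outside $B_R$. Then there is a smooth divergence-free field $u$,
$1$-periodic in time and vanishing outside $B_{3R}$, whose flow satisfies
$\Phi_1=F$ on $B_R$.
\end{lemma}

\begin{proof}
Let $e_1,e_2$ be the standard basis. Since $\det\nabla F=1$, the formula for
the inverse of a $2\times2$ matrix gives
\[
w:=e_1-(\partial_1F)\circ F^{-1}
=\nabla^\perp\big(e_2\cdot(F^{-1}(x)-x)\big)\,.
\]
Thus $w$ is divergence-free and vanishes outside $B_R$. Take a smooth
function $\sigma\colon[0,1]\to[0,2R]$, equal to $2R$ near $0$ and to $0$
near $1$, and set
\[
u(t,x):=\sigma'(t)\,w\big(x-\sigma(t)e_1\big)\,.
\]
This field vanishes for $t$ near $0$ and $1$, so its periodic extension is
smooth. For $x\in B_R$, the path
$\gamma(t):=\sigma(t)e_1+F(x-\sigma(t)e_1)$ satisfies
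\[
\gamma'(t)=\sigma'(t)\big(e_1-\partial_1F(x-\sigma(t)e_1)\big)
=u(t,\gamma(t))\,.
\]
Moreover $\gamma(0)=x$, because $x-2Re_1\notin B_R$, and $\gamma(1)=F(x)$.
\end{proof}

\section{Example: a toral automorphism with four holes}\label{s:example}

In this section we verify Assumption~\ref{ass} and prove
Theorem~\ref{t:main}.

\begin{proposition}\label{p:model}
There exist an area-preserving diffeomorphism $F$ of $\R^2$, equal to the
identity outside a bounded set, and a smooth bounded map
$\Pi\colon\T^2\setminus P\to\R^2$ that satisfies \ref{a1} and \ref{a2} of
Assumption~\ref{ass} and $F\circ\Pi=\Pi\circ A$.
\end{proposition}

We call a map of $\T^2$ \emph{odd} if it commutes with $z\mapsto-z$. A
\emph{density} is a smooth positive function, and a diffeomorphism $G$
\emph{preserves} the density $m$ if $(m\circ G)\det\nabla G=m$.

\begin{parag}[Opening the holes]
In the disk of radius $1/5$ around each point of $P$ we use polar
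coordinates $(r,\theta)$, with $\theta$ measured from the expanding
direction of $A$. These disks are disjoint, and in each of them
$z\mapsto-z$ is the rotation by $\pi$. Let $\delta:=1/10$, and let $D$ be
the union of the four closed disks $\{r\le\delta\}$.

Choose a smooth function $g$ on $[0,1/5]$, with $g'(r)>0$ for $r>0$, such
that
\[
g(r)=\sqrt{\delta^2+r^2}\ \text{ near $r=0$,}\qquad
g(r)=r\ \text{ near $r=1/5$.}
\]
Define $h(r,\theta):=(g(r),\theta)$ for $0<r<1/5$, and $h(z):=z$ outside the
disks of radius $1/5$. Then $h$ is an odd diffeomorphism from
$\T^2\setminus P$ onto $\T^2\setminus D$. Near $P$ it satisfies
\begin{equation}\label{e:h}
\det\nabla h=gg'/r=1\,,\qquad|\nabla h|\le C/r\,.
\end{equation}
\end{parag}

The key fact is that $h\circ A\circ h^{-1}$ extends smoothly into the holes.

\begin{lemma}\label{l:holes}
There exist an even density $m$ on $\T^2$ and an odd diffeomorphism $G$ of
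$\T^2$, which preserves $m$ and is the identity near $P$, such that
\begin{equation}\label{e:conj}
(m\circ h)\det\nabla h=1\,,\qquad G\circ h=h\circ A
\qquad\text{on $\T^2\setminus P$.}
\end{equation}
\end{lemma}

\begin{proof}
The identities \eqref{e:conj} define $m$ and $G$ on $\T^2\setminus D$. There
$m$ is even, $G$ is odd, and $G$ preserves $m$ because $A$ preserves area.
By \eqref{e:h} we have $m=1$ near $\partial D$, so we extend $m$ smoothly by
setting $m:=1$ on $D$.

Let $a:=\log\mu$. Near each point of $P$, the map $A$ is the time-one map of
the linear saddle flow with rates $\pm a$. In the variables $I=r^2$ and
$\theta$, this flow is
\begin{equation}\label{e:ode}
\dot I=2aI\cos2\theta\,,\qquad\dot\theta=-a\sin2\theta\,.
\end{equation}
Take $\chi\in C_c^\infty((0,1/5))$ equal to $1$ near $\delta$, and set
\[
\psi:=-\tfrac a2\,\chi(r)\,(r^2-\delta^2)\sin2\theta
\]
in the four disks, and $\psi:=0$ elsewhere. This is a smooth even function
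on $\T^2$ that vanishes near $P$ and on $\partial D$. Therefore the time-one
map $\tilde G$ of $\nabla^\perp\psi$ is an odd area-preserving
diffeomorphism, which is the identity near $P$ and maps $D$ onto $D$.

The flow of $\nabla^\perp\psi$ is given by $r\dot r=-\partial_\theta\psi$
and $r\dot\theta=\partial_r\psi$. Near $\partial D$ this is again
\eqref{e:ode}, now with $I=r^2-\delta^2$. Since $g(r)^2-\delta^2=r^2$ for
small $r$, the map $h$ conjugates the two flows near $P$. In one unit of
time the saddle flow increases $r$ by a factor at most $\mu$, so
$\tilde G\circ h=h\circ A$ at all points close enough to $P$. In other
words, $G=\tilde G$ at all points of $\T^2\setminus D$ close enough to $D$.
Setting $G:=\tilde G$ on $D$ gives the required diffeomorphism.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:model}]
\emph{Step~1: passage to the plane.} Identify $\R^2$ with $\mathbb C$, and
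let $\wp$ be the Weierstrass function of the lattice $\Z+i\Z$. We use two
classical facts \cite[Chapter~7]{Ahlfors}: on $\T^2\setminus P$ the function
$\wp$ is holomorphic with $\wp'\ne0$, and $\wp(z)=\wp(z')$ if and only if
$z'=\pm z$. Since $G$ is odd and $m$ is even, the formulas
\[
G_1\circ\wp=\wp\circ G\,,\qquad(m_1\circ\wp)\,|\wp'|^2=m
\]
define a diffeomorphism $G_1$ of the open set $V:=\wp(\T^2\setminus P)$ and
a density $m_1$ on $V$, and $G_1$ preserves $m_1$.

Let $W\subset D$ be the union of four small open disks centered at the
points of $P$, on which $G$ is the identity. Then $G_1$ is the identity
outside the compact set $K:=\wp(\T^2\setminus W)\subset V$, so it extends by
the identity to a diffeomorphism of $\R^2$. Using a cut-off function, choose
a density $m_2$ on $\R^2$ equal to $m_1$ on $K$ and to $1$ outside a bounded
set. Since $G_1$ maps $K$ onto $K$ and is the identity elsewhere, it
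preserves $m_2$.

\emph{Step~2: straightening the density.} The map
\[
T(x_1,x_2):=\Big(\int_0^{x_1}m_2(y,x_2)\,dy\,,\ x_2\Big)
\]
is a diffeomorphism of $\R^2$ with $\det\nabla T=m_2$. We set
\[
F:=T\circ G_1\circ T^{-1}\,,\qquad\Pi:=T\circ\wp\circ h\,.
\]
Then $F$ preserves area and is the identity outside $T(K)$, and
$F\circ\Pi=\Pi\circ A$ by \eqref{e:conj}. The map $h$ takes values in
$\T^2\setminus W$, where $(m_2\circ\wp)|\wp'|^2=m$. Hence
\[
\det\nabla\Pi=(m\circ h)\det\nabla h=1\,.
\]
Since $T$ is injective and $h$ is injective and odd, $\Pi$ identifies
exactly the pairs $\pm z$. This proves \ref{a1}. Finally, $T\circ\wp$ and
its gradient are bounded on the compact set $\T^2\setminus W$. So $\Pi$ is
bounded, and \eqref{e:h} gives $|\nabla\Pi|\le C/r$ near $P$. As $1/r$ is
locally integrable in two dimensions, \ref{a2} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
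Take $F$ and $\Pi$ from Proposition~\ref{p:model}. Choose $R$ so that $B_R$
contains the image of $\Pi$ and $F$ is the identity outside $B_R$. The field
$u$ of Lemma~\ref{l:flow} then satisfies Assumption~\ref{ass}, and
Proposition~\ref{p:decay} gives a smooth, bounded, nontrivial solution
$\rho$ with zero integral and $\omega(\rho(t,\cdot))\le C\mu^{-t}$. Both $u$
and $\rho$ vanish outside $B_{3R}$.

Replace them by $L^{-1}u(t,Lx)$ and $\rho(t,Lx)$, with $L:=12R$. They now
vanish outside $B_{1/4}$ and solve \eqref{e:cont} on $\R^2$ and on $\T^2$,
while $\omega$ has changed by a constant factor. Since the $L^2$ and
$L^\infty$ norms of $\rho(t,\cdot)$ are constant, Lemma~\ref{l:scales}
concludes the proof.
\end{proof}

\section{Complement: perfect mixing below Lipschitz regularity}
\label{s:below}

This section is not used above. It proves the statement announced in
Remark~\ref{r:main}(iii), by a smoothed variant of the refinement schemes of
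Depauw \cite{Depauw} and Bressan \cite{Bressan}.

\begin{proposition}
There exist $t^*<\infty$, a smooth divergence-free field $u$ on
$[0,t^*)\times\R^2$, and a bounded nontrivial weak solution $\rho$ of
\eqref{e:cont} with zero integral, both supported in a fixed compact subset
of $\Q$, with the following properties. For every $0\le s<1$ the field $u$
is bounded in $C^s$ uniformly in time, and hence in $W^{s,p}$ for every
$p\in[1,\infty]$. Both mixing scales of $\rho(t,\cdot)$ tend to $0$ as
$t\to t^*$.
\end{proposition}

\begin{proof}
Fix a nonzero $\zeta\in C_c^\infty(\Q)$, and $\chi\in C_c^\infty(\Q)$ equal
to $1$ near the support of $\zeta$. Let $k_2:=e_1$ and
$k_{n+1}:=k_n+k_n^\perp$, so that $\lambda_n:=1/|k_n|=2^{1-n/2}$. Extend
$y^2/2$ periodically from $[-1/2,1/2]$ and mollify it at scale $n^{-2}$.
This gives a smooth $1$-periodic function $\alpha_n$ with
$|\alpha_n|+|\alpha_n'|\le1$ and $|\alpha_n''|\le Cn^2$, such that
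$\alpha_n'(y)=y$ for $|y|\le1/2-n^{-2}$. For $n\ge2$ set
\[
\rho_n:=\zeta\cos(2\pi k_n\cdot x)\,,\qquad
v_n:=\lambda_n^2\,\nabla^\perp\big(\chi\,\alpha_n(k_n^\perp\cdot x)\big)\,.
\]
Then $|v_n|\le C\lambda_n$ and $|\nabla v_n|\le Cn^2$, so that
$\|v_n\|_{C^s}\le Cn^2\lambda_n^{1-s}$.

Let $X_n$ be the time-one map of $v_n$. Near the support of $\zeta$, the
field $v_n$ is the shear $-\lambda_n^2\alpha_n'(k_n^\perp\cdot x)\,k_n$.
Hence, for large $n$ and $x$ in that support,
\[
k_{n+1}\cdot X_n(x)=k_n\cdot x
+\big[k_n^\perp\cdot x-\alpha_n'(k_n^\perp\cdot x)\big]\,.
\]
The bracket is an integer outside a subset of $\Q$ of area $2n^{-2}$. Since
also $|\zeta\circ X_n-\zeta|\le C\lambda_n$, we obtain
\begin{equation}\label{e:err}
\|\rho_{n+1}\circ X_n-\rho_n\|_{L^1}\le Cn^{-2}\,.
\end{equation}

Let $t_2:=0$, $t_{n+1}:=t_n+n^{-2}$ and $t^*:=\lim t_n$. Take a nonnegative
$b\in C_c^\infty((0,1))$ with integral $1$, and set
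$u(t,x):=n^2\,b(n^2(t-t_n))\,v_n(x)$ for $t\in[t_n,t_{n+1}]$. On this
interval $\|u(t,\cdot)\|_{C^s}\le Cn^4\lambda_n^{1-s}$, which is bounded in
$n$. Moreover $\Phi_{t_{n+1}}=X_n\circ\Phi_{t_n}$.

By \eqref{e:err}, the uniformly bounded functions $\rho_n\circ\Phi_{t_n}$
converge in $L^1$ to some $\bar\rho$, and the solution with this datum
satisfies $\|\rho(t_n,\cdot)-\rho_n\|_{L^1}\le C/n$. It is nontrivial
because $\|\rho_n\|_{L^1}\not\to0$, and it has zero integral because
$\int\rho_n\to0$. If $\phi$ is $1$-Lipschitz with $\phi(0)=0$, an
integration by parts gives $|\int\rho_n\phi|\le C\lambda_n$. During
$[t_n,t_{n+1}]$ particles move by at most $C\lambda_n$, so
$\omega(\rho(t,\cdot))\le C/n$ on that interval. We conclude by
Lemma~\ref{l:scales}.
\end{proof}

\end{document}
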